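\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{con}{Conjecture}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\ld}{\lambda}
\newcommand{\n}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Consecutive eigenvalues in high dimensions]{Asymptotically sharp estimates of the gaps between consecutive Dirichlet eigenvalues in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Payne--P\'olya--Weinberger conjecture asserts that no ratio $\ld_{k+1}/\ld_k$ of consecutive Dirichlet eigenvalues of a domain in $\R^n$ exceeds the value $R_n$ of $\ld_2/\ld_1$ for a ball. The classical bound $1+4/n$ exceeds $R_n$ by about $7.86\,n^{-5/3}$. We prove that the conjecture holds up to an error $o(n^{-5/3})$ as $n\to\infty$, uniformly over all domains and all indices $k\le e^{o(n)}$. With no restriction on $k$, we prove that in high dimensions five sixths of the excess of $1+4/n$ over $R_n$ can be removed. The first proof uses a ball whose center is a tuple of noncommuting matrices. The second uses spinor-valued trial functions. We do not prove the exact conjecture.
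\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega$ be a bounded open subset of $\R^n$, $n\ge2$, not necessarily smooth or connected. We consider the eigenvalue problem
\begin{equation}\label{D}
\left\{\begin{aligned}\Delta u&=-\ld u&&\text{in }\Omega,\\ u&=0&&\text{on }\partial\Omega,\end{aligned}\right.
\end{equation}
in its weak form on $H^1_0(\Omega)$. Its eigenvalues, repeated according to multiplicity, are
$$0<\ld_1\le\ld_2\le\ld_3\le\cdots\nearrow\infty,$$
and $\{u_i\}$ denotes a corresponding orthonormal basis of real eigenfunctions.

The problem of how large the gap $\ld_{k+1}-\ld_k$ can be goes back to Payne, P\'olya and Weinberger \cite{PPW}. Their planar estimate, extended to all dimensions by Thompson \cite{Th}, is
\begin{equation}\label{ppw}
\ld_{k+1}-\ld_k\le\frac4{nk}\sum_{i=1}^k\ld_i .
\end{equation}
It was strengthened by Hile and Protter \cite{HP}, and then by Yang \cite{Y} (see also \cite{CY}), who proved
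\begin{equation}\label{yang}
\sum_{i=1}^k(\ld_{k+1}-\ld_i)\Big(\ld_{k+1}-\Big(1+\frac4n\Big)\ld_i\Big)\le0 .
\end{equation}
From \eqref{yang}, Cheng and Yang \cite{CY} derived
\begin{equation}\label{cy}
\ld_{k+1}\le\Big(1+\frac4n\Big)k^{2/n}\ld_1 .
\end{equation}
Chen, Zheng and Yang \cite{CZY} showed that, for $k\ge3$,
\begin{equation}\label{czy}
(\ld_{k+1}-\ld_k)^2\le\frac{16}{n}\ld_1\ld_{k+1},
\end{equation}
so that the gaps of a fixed domain are $O(k^{1/n})$. See \cite{Z} for related work on manifolds.

When the gap is compared with $\ld_k$ alone, \eqref{ppw} and its refinements give
\begin{equation}\label{class}
\frac{\ld_{k+1}}{\ld_k}\le1+\frac4n .
\end{equation}
The sharp constant is the subject of the following conjecture, which motivated \cite{CZY}; see also \cite{A}. Here $j_\nu$ is the first positive zero of the Bessel function $J_\nu$.

\begin{con}[Payne--P\'olya--Weinberger]\label{conj}
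For every $\Omega\subset\R^n$ and every $k\ge1$,
$$\frac{\ld_{k+1}}{\ld_k}\le R_n:=\Big(\frac{j_{n/2}}{j_{n/2-1}}\Big)^2 .$$
\end{con}

A disjoint union of $k$ equal balls gives equality. Ashbaugh and Benguria proved the conjecture for $k=1$ in \cite{AB1} and for $k=2,3$ in \cite{AB2,AB3}. The case $k=4$ was recently settled by Song and Zhang \cite{SZ} and by Shi \cite{Sh}. The case $n=2$, for all $k$, was settled by Huang, Song, Zhou and Zou \cite{HSZZ}. For $n\ge3$ and $k\ge5$ we know of no bound in the literature, in terms of $n$ and $k$ alone, that is better than \eqref{class}.

Let $-\alpha=-2.33810\ldots$ be the first zero of the Airy function $\Ai$. The expansion \cite[10.21.40]{DLMF}
$$j_\nu=\nu+2^{-1/3}\alpha\nu^{1/3}+\mathrm{const}\cdot\nu^{-1/3}+O(\nu^{-1})$$
gives
\begin{equation}\label{Rn}
R_n=1+\frac4n-\frac{\kappa}{n^{5/3}}+O(n^{-2}),\qquad \kappa=\frac{2^{10/3}}3\alpha=7.855\ldots .
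\end{equation}
So the leading term of the difference between \eqref{class} and Conjecture \ref{conj} is $\kappa n^{-5/3}$. Our main result recovers this term in full.

\begin{thm}\label{T1}
For every $\varepsilon>0$ there are $\delta>0$ and $n_0$ with the following property. If $n\ge n_0$, $\Omega\subset\R^n$ is a bounded open set, and $\ld_k\le(1+\delta)\ld_1$, then
\begin{equation}\label{main}
\frac{\ld_{k+1}}{\ld_k}\le R_n+\varepsilon\Big(1+\frac4n-R_n\Big).
\end{equation}
\end{thm}

By \eqref{cy}, the hypothesis is automatic for exponentially many indices.

\begin{cor}\label{C1}
For every $\varepsilon>0$ there are $c>0$ and $n_0$ such that \eqref{main} holds for all $n\ge n_0$, all bounded open sets $\Omega\subset\R^n$ and all $k\le e^{cn}$. In particular, if $n\to\infty$ and $\log k=o(n)$, then
$$\sup_{\Omega\subset\R^n}\frac{\ld_{k+1}(\Omega)}{\ld_k(\Omega)}=1+\frac4n-\frac{\kappa+o(1)}{n^{5/3}} .$$
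\end{cor}

By a different method we can take $\varepsilon=1/6$ with no hypothesis on $k$.

\begin{thm}\label{T2}
There is $n_1$ such that, for all $n\ge n_1$, all bounded open sets $\Omega\subset\R^n$ and all $k\ge1$,
$$\frac{\ld_{k+1}}{\ld_k}\le R_n+\frac16\Big(1+\frac4n-R_n\Big).$$
Consequently, for large $n$,
$$1+\frac4n-\frac{7.9}{n^{5/3}}\le\sup_{k,\,\Omega}\frac{\ld_{k+1}(\Omega)}{\ld_k(\Omega)}\le1+\frac4n-\frac{6.5}{n^{5/3}} .$$
\end{thm}

\begin{rem}
These results fall short of Conjecture \ref{conj}: the error in \eqref{main} is not removed, and we do not compute $n_0$ or $n_1$. For large $n$, inequalities \eqref{czy} and \eqref{class} give the exact conjecture when $\ld_k\ge2n\ld_1$. Thus the sharp coefficient of $n^{-5/3}$ is left undecided only in the range $1+\delta<\ld_k/\ld_1<2n$.
\end{rem}

\begin{rem}
For $k=1$, Ashbaugh and Benguria choose a center by Weinberger's argument \cite{W} and apply Chiti's comparison theorem \cite{Ch}. For large $k$ one point cannot meet all the orthogonality conditions. In Theorem \ref{T1} we take as center the matrices $X_j$ of the coordinate functions on the span of $u_1,\dots,u_k$. These matrices occur already in \cite{PPW}, and in the theory of Wannier functions \cite{MV}. The new step is to study the spectral distribution of the matrix $\sum_j(x_j-X_j)^2$, and to show that the noncommutativity of the $X_j$ is negligible at the scale of the Airy function. The last step is a one-dimensional form of Chiti's crossing argument.
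\end{rem}

\begin{rem}
The work closest to Theorem \ref{T2} is \cite{HSZZ}, where a center is found by the winding number of a determinant. We replace complex numbers by Clifford matrices, as in the spectral localizer \cite{L}, and the winding number by the Bott class \cite{ABS}. Comparing the quadratic forms of $u$ and of a multiple of $u$ through a quotient of Bessel functions is an idea of \cite{LTZ,SZ}.
\end{rem}

\section{Proofs of Theorem \ref{T1} and Corollary \ref{C1}}

Put $L=(n/4)^{1/3}$. After a dilation we may assume $\ld_k=L^3=n/4$. Set
$$\omega=\ld_{k+1}-\ld_k,\qquad \theta=(1-\ld_1/\ld_k)^{1/2}.$$
By \eqref{class}, $\omega\le1$. Define the $\R^k$-valued function $U$ and the real symmetric $k\times k$ matrices $X_1,\dots,X_n$ by
$$U=k^{-1/2}(u_1,\dots,u_k)^T,\qquad (X_j)_{pq}=\int_\Omega x_ju_pu_q .$$
Define also the real symmetric matrix functions
$$z_j=x_jI-X_j,\qquad S=\sum_{j=1}^nz_j^2,\qquad t=\frac{S-nI}{4L}.$$
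We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, summed over all components and, when it is present, over the index $j$. For example, $\|U\|=1$ and $\|z\Phi\|^2=\la\Phi,S\Phi\ra$.

Let $m$ be the spectral distribution of $t$ in the state $U$. It is the compactly supported probability measure on $\R$ given by
$$\E[f]:=\int_\R f(s)\,dm(s)=\la U,f(t)U\ra .$$
Finally, let $\mathcal E$ be the algebra of real functions that are the sum of a constant and an element of $C_c^\infty(\R)$. The key lemma is the following.

\begin{lem}\label{key}
Assume that $L\ge2$ and $\omega\ge1-L^{-2}$. Then
\begin{gather}
0\le\E[s]\le L^2\,\frac{1-\omega}{\omega}\le2,\label{k1}\\
m(\{|s|\ge K\})\le C/K\qquad(K\ge1),\label{k2}
\end{gather}
where $C$ is an absolute constant. Moreover, for $\chi\in\mathcal E$ and real $\varphi\in C^\infty_c(\R)$,
\begin{equation}\label{k3}
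\E\big[s\chi^2+\chi'^2+\chi\varphi'-\chi'\varphi+\varphi^2\big]\ge-C_{\chi,\varphi}\,(\theta+L^{-1}),
\end{equation}
where $C_{\chi,\varphi}$ depends only on $\chi$ and $\varphi$.
\end{lem}

\begin{proof}
No constant below depends on $n$, $k$ or $\Omega$.

\smallskip
\emph{Step 1. The mean.} The $p$-th component of $k^{1/2}z_jU$ is
$$w_{jp}=x_ju_p-\sum_{q=1}^k(X_j)_{pq}u_q,$$
which is orthogonal to $u_1,\dots,u_k$. Testing the equation for $u_p$ with $x_j^2u_p$ gives
$$1=\|\n(x_ju_p)\|^2-\ld_p\|x_ju_p\|^2=\|\n w_{jp}\|^2-\ld_p\|w_{jp}\|^2+\sum_{q=1}^k(\ld_q-\ld_p)(X_j)_{pq}^2 .$$
The last sum disappears on summing over $p$, and $\|\n w_{jp}\|^2-\ld_p\|w_{jp}\|^2\ge\omega\|w_{jp}\|^2$. Hence
\begin{equation}\label{S}
\la U,SU\ra\le n/\omega\le8L^3 .
\end{equation}
This gives the upper bounds in \eqref{k1}.

Let $D=\n+\frac12z$. Since $z_j$ is real symmetric and $\partial_jz_j=I$, integration by parts gives, for $\Phi,\Psi\in H_0^1(\Omega;\C^k)$,
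\begin{gather}
\la\n\Phi,z\Psi\ra+\la z\Phi,\n\Psi\ra=-n\la\Phi,\Psi\ra,\label{ibp}\\
\la D\Phi,D\Psi\ra=\la\n\Phi,\n\Psi\ra-L^3\la\Phi,\Psi\ra+L\la t\Phi,\Psi\ra .\label{DD}
\end{gather}
Let $d$ be the diagonal matrix with entries $d_p=\ld_k-\ld_p\ge0$. By \eqref{D} and \eqref{DD},
\begin{equation}\label{eq}
\la DU,D\Psi\ra=L\la tU,\Psi\ra-\la dU,\Psi\ra .
\end{equation}
Taking $\Psi=U$, we complete the proof of \eqref{k1} and obtain
\begin{equation}\label{DU}
\|DU\|^2\le L\,\E[s]\le2L .
\end{equation}
Next, $\ld_{k+1}-(1+4/n)\ld_p\ge d_p-(1-\omega)$. So \eqref{yang} implies
$$\sum_{p=1}^k\big(d_p^2+(2\omega-1)d_p\big)\le k\omega(1-\omega),$$
and therefore
\begin{equation}\label{dU}
\|dU\|\le1 .
\end{equation}

\smallskip
\emph{Step 2. Antisymmetric terms.} Let $\rho=|U|\in H^1_0(\Omega)$. Where $U\ne0$, write $\partial_jU=(\partial_j\rho/\rho)U+V_j$, so that $V_j$ is pointwise orthogonal to $U$. Put $V_j=0$ on $\{U=0\}$, where $\n U=0$ almost everywhere. Then
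$$\|V\|^2=\|\n U\|^2-\|\n\rho\|^2\le\ld_k-\ld_1=\theta^2L^3 .$$
Let $B_1,\dots,B_n$ be bounded real antisymmetric matrix functions. Then $U\cdot B_jU=0$ pointwise, and so
\begin{equation}\label{anti}
|\la\n U,BU\ra|=|\la V,BU\ra|\le\theta L^{3/2}\|BU\| .
\end{equation}

\smallskip
\emph{Step 3. Commutators.} For $\tau\in\R$ put
$$U_\tau=e^{i\tau t}U,\qquad \zeta_\tau=zU_\tau-e^{i\tau t}zU .$$
We claim that
\begin{equation}\label{comm}
\|DU_\tau\|+\|\zeta_\tau\|\le CL^{1/2}(1+|\tau|).
\end{equation}
Since $\partial_jt=z_j/(2L)$, Duhamel's formula gives
\begin{equation}\label{duh}
\begin{gathered}
\n U_\tau=e^{i\tau t}(\n U+iF_\tau),\\
F_\tau=\frac1{2L}\int_0^\tau e^{-i\sigma t}zU_\sigma\,d\sigma=\frac{\tau}{2L}zU+\frac1{2L}\int_0^\tau e^{-i\sigma t}\zeta_\sigma\,d\sigma .
\end{gathered}
\end{equation}
The matrices $S$ and $t$ commute, so $\|zU_\sigma\|^2\le8L^3$ by \eqref{S}. Hence $\|F_\tau\|^2\le2\tau^2L$.

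Fix $\tau_0\ge0$ and let $Z=\sup_{|\sigma|\le\tau_0}\|\zeta_\sigma\|$, which is finite. Let $|\tau|\le\tau_0$. Because $\n U$ and $zU$ are real, the term $\tau zU/(2L)$ contributes nothing to $\operatorname{Re}\la\n U,iF_\tau\ra$. As $\|\n U\|\le L^{3/2}$, formulas \eqref{DD} and \eqref{duh} give
\begin{equation}\label{b1}
\|DU_\tau\|^2-\|DU\|^2=\|\n U_\tau\|^2-\|\n U\|^2\le2\tau_0^2L+\tau_0L^{1/2}Z .
\end{equation}
On the other hand, $DU_\tau=e^{i\tau t}(DU+iF_\tau)+\frac12\zeta_\tau$. Together with \eqref{DU} and \eqref{b1}, this yields
$$Z\le CL^{1/2}(1+\tau_0)+C(\tau_0L^{1/2}Z)^{1/2}.$$
Hence $Z\le CL^{1/2}(1+\tau_0)$, and \eqref{comm} follows from \eqref{b1}.

In the rest of the proof, a function $\chi\in\mathcal E$ acting on a vector stands for the real symmetric matrix $\chi(t)$, and $\n\chi$ is the gradient of this matrix in $x$. For vectors, $O(\cdot)$ refers to the norm $\|\cdot\|$, with constants depending on the test functions. By \eqref{duh} and \eqref{comm},
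$$(\n e^{i\tau t})U=\frac{i\tau}{2L}zU_\tau+O\big(L^{-1/2}(1+|\tau|)^2\big).$$
Integrate this formula, and the definition of $\zeta_\tau$, against the Fourier transform of the compactly supported part of $\chi$. We obtain
\begin{equation}\label{c1}
(\n\chi)U=\frac1{2L}z\chi'U+O(L^{-1/2}),\qquad \chi zU=z\chi U+O(L^{1/2}).
\end{equation}
Applying the second formula to $\psi$ and to $\chi\psi$, we get
\begin{equation}\label{c2}
\chi z\psi U=z\chi\psi U+O(L^{1/2})\qquad(\chi,\psi\in\mathcal E).
\end{equation}
Also $\|z\chi U\|=O(L^{3/2})$ by \eqref{S}. If $\chi\psi$ has compact support, then
\begin{equation}\label{c3}
\la z\chi U,z\psi U\ra=\E[(4L^3+4Ls)\chi\psi]=4L^3\E[\chi\psi]+O(L).
\end{equation}

\smallskip
\emph{Step 4. Proof of \eqref{k2}.} For $K\ge1$ let
$$f_K(s)=\frac{Ks}{K^2+s^2}=K\int_0^\infty e^{-K\tau}\sin(\tau s)\,d\tau .$$
By \eqref{comm}, $\|D(f_K(t)U)\|\le CL^{1/2}$ uniformly in $K$. Take $\Psi=f_K(t)U$ in \eqref{eq} and use \eqref{DU} and \eqref{dU}. This gives $\E[sf_K]\le C$. Since $sf_K\ge0$ everywhere and $sf_K\ge K/2$ for $|s|\ge K$, \eqref{k2} follows.

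\smallskip
\emph{Step 5. Proof of \eqref{k3}.} Let $\Phi=\chi U$ and $\Psi=\varphi U$. By \eqref{DD} and the product rule,
$$\|D\Phi\|^2-\la DU,D(\chi^2U)\ra=\|(\n\chi)U\|^2+\la\n U,BU\ra,$$
where $B=\chi(\n\chi)-(\n\chi)\chi=2\chi(\n\chi)-\n(\chi^2)$. The components of $B$ are antisymmetric, and $\|BU\|=O(L^{-1/2})$ by \eqref{c1} and \eqref{c2}. So the last term is $O(\theta L)$ by \eqref{anti}. By \eqref{c1} and \eqref{c3}, $\|(\n\chi)U\|^2=L\E[\chi'^2]+O(1)$. Using \eqref{eq} and \eqref{dU}, we conclude that
\begin{equation}\label{e1}
\|D\Phi\|^2=L\,\E[s\chi^2+\chi'^2]+O(1+\theta L).
\end{equation}
Next, \eqref{ibp} gives
$$\la D\Phi,z\Psi\ra+\la D\Psi,z\Phi\ra=4L\,\E[s\chi\varphi]=O(L),$$
while the product rule gives
\begin{align*}
\la D\Phi,z\Psi\ra-\la D\Psi,z\Phi\ra={}&\la\n U,(\chi z\varphi-\varphi z\chi)U\ra\\
&+\la(\n\chi)U,z\varphi U\ra-\la(\n\varphi)U,z\chi U\ra .
\end{align*}
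The matrices $\chi z_j\varphi-\varphi z_j\chi$ are antisymmetric, so the first term on the right is $O(\theta L^2)$ by \eqref{anti} and \eqref{c2}. By \eqref{c1} and \eqref{c3}, the other two terms add up to $2L^2\E[\chi'\varphi-\chi\varphi']+O(L)$. Therefore
\begin{equation}\label{e2}
\la D\Phi,z\Psi\ra=L^2\E[\chi'\varphi-\chi\varphi']+O(L+\theta L^2).
\end{equation}
Expand the inequality $\|D\Phi-z\Psi/(2L)\|^2\ge0$, insert \eqref{e1}, \eqref{e2} and \eqref{c3}, and divide by $L$. The result is \eqref{k3}.
\end{proof}

The inequalities of Lemma \ref{key} pass to the limit $n\to\infty$, where they can be analyzed exactly. We shall use the identities
\begin{equation}\label{airy}
\begin{aligned}
\int_x^\infty\Ai(s)^2\,ds&=\Ai'(x)^2-x\Ai(x)^2,\\
\int_x^\infty s\Ai(s)^2\,ds&=\frac x3\int_x^\infty\Ai(s)^2\,ds-\frac13\Ai(x)\Ai'(x),
\end{aligned}
\end{equation}
which follow by differentiation from $\Ai''(x)=x\Ai(x)$.

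\begin{lem}\label{oned}
Let $m$ be a probability measure on $\R$ and let $\mu\ge0$. Suppose that for all real $\chi,\varphi\in C_c^\infty(\R)$,
\begin{equation}\label{l1}
\int\big(s\chi^2+\chi'^2+\chi\varphi'-\chi'\varphi+\varphi^2\big)\,dm\ge0,
\end{equation}
and that for all real $\chi-1,\varphi\in C_c^\infty(\R)$,
\begin{equation}\label{l2}
\mu+\int\big(s(\chi^2-1)+\chi'^2+\chi\varphi'-\chi'\varphi+\varphi^2\big)\,dm\ge0 .
\end{equation}
Then $\mu\ge\alpha/3$.
\end{lem}

\begin{proof}
Take $\chi=1$ in \eqref{l2} and optimize over multiples of $\varphi$. This gives $(\int\varphi'\,dm)^2\le4\mu\int\varphi^2\,dm$. By the Riesz representation theorem, the distributional derivative of $m$ is $hm$ for some $h\in L^2(m)$. So $m$ has an absolutely continuous density $f$ with $\int_{\{f>0\}}f'^2/f<\infty$. Thus $dm=\phi^2ds$ with $0\le\phi\in H^1(\R)$.

We have $\int(\chi\varphi'-\chi'\varphi)\phi^2=-2\int\varphi\phi(\chi\phi)'$. For $\chi$ supported in the open set $\{\phi>0\}$, let $\varphi$ tend to $(\chi\phi)'/\phi$ in $L^2$ in \eqref{l1}. We obtain
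$$\int\phi'(\chi^2\phi)'=\int\big(((\chi\phi)')^2-\chi'^2\phi^2\big)\le\int s\chi^2\phi^2 .$$
By density this holds for all $\chi\in H^1$ with compact support in $\{\phi>0\}$. Given a test function $\xi\ge0$ on this set, take $\chi=\beta\sqrt{(\xi+\epsilon)/\phi}$, where $\beta$ is a cutoff equal to $1$ on the support of $\xi$, and let $\epsilon\to0$. It follows that $\phi''+s\phi\ge0$ in the sense of distributions on $\{\phi>0\}$.

Let $\phi_*(s)=c\Ai(-s)$ for $s<\alpha$ and $\phi_*(s)=0$ for $s\ge\alpha$, where $c>0$ is chosen so that $\int\phi_*^2=1$. On $(-\infty,\alpha)$ we have $\phi_*>0$ and $\phi_*''+s\phi_*=0$. Hence
$$W=\phi'\phi_*-\phi\phi_*'=\phi_*^2(\phi/\phi_*)'$$
is nondecreasing on each component $I$ of $\{\phi>0\}\cap(-\infty,\alpha)$.

Suppose that $W$ takes a negative value on $I$. Then it is at most that value at all points of $I$ further to the left. If $I$ is unbounded, this contradicts $W\in L^1$. If $I$ has a finite left endpoint, then $\phi/\phi_*$ vanishes there and decreases, which contradicts $\phi>0$ on $I$. So $W\ge0$, and $\phi/\phi_*$ is nondecreasing on $(-\infty,\alpha)$.

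Since $\phi$ and $\phi_*$ have the same $L^2$ norm, there is $s_0\le\alpha$ such that $(s-s_0)(\phi^2-\phi_*^2)\ge0$ on $\R$. In particular, the negative part of $s$ is $m$-integrable. By \eqref{airy} with $x=-\alpha$,
$$\int s\,dm\ge\int s\phi_*^2\,ds=\frac\alpha3 .$$

Finally, take $\varphi=0$ and $\chi(s)=\chi_0(s/K)$ in \eqref{l2}, where $0\le\chi_0\le1$, $\chi_0=0$ on $[-1,1]$, and $\chi_0=1$ outside $[-2,2]$. This gives $\mu\ge\int s(1-\chi^2)\,dm-CK^{-2}$. Letting $K\to\infty$ and using Fatou's lemma, we get $\mu\ge\int s\,dm\ge\alpha/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that the statement fails for some $\varepsilon>0$. Then there is a sequence of triples $(n,\Omega,k)$ violating \eqref{main}, with $n\to\infty$ and $\theta\to0$. In our normalization,
$$\frac{\ld_{k+1}}{\ld_k}=1+\omega L^{-3},\qquad 1+\frac4n=1+L^{-3},$$
and \eqref{Rn} reads $R_n=1+L^{-3}-\frac\alpha3L^{-5}+O(L^{-6})$. Hence
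\begin{equation}\label{contra}
\limsup L^2(1-\omega)\le(1-\varepsilon)\frac\alpha3<1 .
\end{equation}
So Lemma \ref{key} applies to all but finitely many terms of the sequence. By \eqref{k1} and \eqref{k2}, along a subsequence the measures $m$ converge weakly to a probability measure, and $\E[s]$ converges to some $\mu\ge0$. Passing to the limit in \eqref{k3} gives \eqref{l1} and \eqref{l2} for the limit measure. Lemma \ref{oned} yields $\mu\ge\alpha/3$. But \eqref{k1} and \eqref{contra} give $\mu\le(1-\varepsilon)\alpha/3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Take $\delta$ from Theorem \ref{T1}, and choose $c>0$ with $e^{2c}<1+\delta$. If $k\le e^{cn}$ and $n$ is large, then \eqref{cy} gives $\ld_k\le(1+\delta)\ld_1$, so \eqref{main} holds. The formula for the supremum follows from \eqref{Rn}, since a disjoint union of $k$ equal balls has $\ld_{k+1}/\ld_k=R_n$.
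\end{proof}

\section{Proof of Theorem \ref{T2}}

Let $l=\lfloor n/2\rfloor$ and $N=2^l$. Fix Hermitian $N\times N$ matrices $\gamma_1,\dots,\gamma_{2l+1}$ with
$$\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}I,\qquad \tr(\gamma_1\cdots\gamma_{2l+1})\ne0 .$$
The usual tensor products of Pauli matrices have these properties. For $\xi\in\R^n$ or $\xi\in\R^{2l+1}$ write $\gamma\cdot\xi=\sum_j\xi_j\gamma_j$. Let $E$ be the space of $\C^N$-valued functions whose components are linear combinations of $u_1,\dots,u_k$.

\begin{lem}\label{bott}
Let $G:\R^n\to\R^n$ be continuous, with $G(x)=x/|x|$ for large $|x|$. Then there are $y\in\R^n$ and $0\ne u\in E$ such that $(\gamma\cdot G(x-y))u$ is orthogonal to $E$.
\end{lem}

\begin{proof}
Let $T(y)$ be the compression to $E\cong\C^k\otimes\C^N$ of multiplication by $\gamma\cdot G(x-y)$. It is Hermitian and continuous in $y$, and $T(y)+I\otimes\gamma\cdot y/|y|\to0$ as $|y|\to\infty$. Suppose that $T(y)$ is invertible for every $y$.

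If $n$ is odd, put $w=y$ and $\widetilde T(w)=T(y)$. If $n$ is even, put $w=(y,s)$ and $\widetilde T(w)=T(y)-sI\otimes\gamma_{n+1}$. In the even case $T(y)$ anticommutes with $I\otimes\gamma_{n+1}$, so $\widetilde T^2=T^2+s^2$. In both cases $\widetilde T$ is invertible on $\R^{2l+1}$.

On a large sphere, the straight-line homotopy from $\widetilde T(w)$ to $-I\otimes\gamma\cdot w$ stays invertible. For even $n$ and $s\ne0$ this follows from the same anticommutation. In all other cases it follows from the behavior of $T$ at infinity. Use this homotopy on a collar, smooth the resulting map, and take its matrix sign. We obtain a smooth map $F$ on a closed ball of $\R^{2l+1}$, with $F^2=I$, and with $F(w)=-I\otimes\gamma\cdot w/|w|$ on the boundary.

Since $F$ anticommutes with $dF$, we have $\tr(dF)^{2l+1}=0$. So the form $\tr\big(F(dF)^{2l}\big)$ is closed, and its integral over the boundary vanishes. But on the boundary this form equals $-k(2l)!\tr(\gamma_1\cdots\gamma_{2l+1})$ times the pullback of the volume form of the unit sphere. This is a contradiction, so some $T(y)$ has a nonzero kernel.
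\end{proof}

From now on let $M=\frac{n+1}{n-1}$, and let $\Gamma(\sigma)=\gamma\cdot\sigma$ for $\sigma\in\mathbb S^{n-1}$. Note that $\Gamma^2=I$.

\begin{lem}\label{sphere}
For every $f\in H^1(\mathbb S^{n-1};\C^N)$,
$$\int_{\mathbb S^{n-1}}|\n(\Gamma f)|^2\le M\int_{\mathbb S^{n-1}}|\n f|^2+(n-1)\int_{\mathbb S^{n-1}}|f|^2 .$$
\end{lem}

\begin{proof}
With $\Delta$ the Laplacian of the sphere, the product rule gives
$$-\Gamma\Delta\Gamma=-\Delta+(n-1)-2\sum_{i<j}\gamma_i\gamma_j(\sigma_i\partial_j-\sigma_j\partial_i).$$
This operator commutes with $\Delta$. So we may assume that the components of $f$ are spherical harmonics of one degree $p\ge0$. Then $\Gamma f$ is a sum of harmonics of degrees $p\pm1$, and $|\Gamma f|=|f|$. The left side is therefore at most
$$(p+1)(p+n-1)\int|f|^2=\big(p(p+n-2)+2p+n-1\big)\int|f|^2 .$$
It remains to note that $2p\le(M-1)\,p(p+n-2)$ for every integer $p\ge0$.
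\end{proof}

The two lemmas reduce the problem, for all $k$ at once, to an inequality in one variable.

\begin{cor}\label{reduce}
Let $R>0$. Let $g$ be a Lipschitz function on $[0,\infty)$ with $g(0)=0$, $0<g\le1$ on $(0,\infty)$, and $g(r)=1$ for large $r$. Suppose that for all real $f\in C_c^\infty(0,\infty)$,
\begin{equation}\label{rad}
\int_0^\infty\Big(((gf)')^2+\Big(\frac{n-1}{r^2}-R\Big)g^2f^2\Big)r^{n-1}dr\le M\int_0^\infty(f'^2-f^2)\,r^{n-1}dr .
\end{equation}
Then $\ld_{k+1}\le R\ld_k$ for every bounded open set $\Omega\subset\R^n$ and every $k$.
\end{cor}

\begin{proof}
Normalize $\ld_k=1$. The map $G(x)=g(|x|)x/|x|$ is bounded and Lipschitz. Take $y$ and $u$ from Lemma \ref{bott}, and translate so that $y=0$. In polar coordinates, apply Lemma \ref{sphere} on each sphere, use $g\le1$, and apply \eqref{rad} on each ray. This gives
$$\int\big(|\n(g\Gamma h)|^2-R|g\Gamma h|^2\big)\le M\int\big(|\n h|^2-|h|^2\big)$$
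for $h\in C_c^\infty(\R^n\setminus\{0\};\C^N)$. By density it holds for all $h\in H^1(\R^n;\C^N)$. For $h=u$ the right side is nonpositive. The function $g\Gamma u$ is nonzero, and its components lie in $H^1_0(\Omega)$ and are orthogonal to $u_1,\dots,u_k$. The Rayleigh--Ritz inequality gives $\ld_{k+1}\le R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Put
$$\nu=\frac n2-1,\qquad \eta=2^{-1/3}\nu^{-2/3},\qquad c=\frac{13}{10},\qquad R=1+\frac2\nu(1-c\eta).$$
By \eqref{Rn},
$$R_n+\frac16\Big(1+\frac4n-R_n\Big)=1+\frac2\nu\Big(1-\frac{5\alpha}9\eta\Big)+O(\nu^{-2}),$$
and $5\alpha/9=1.2989\ldots<c$. So the first assertion follows once we find, for large $n$, a function $g$ satisfying the hypotheses of Corollary \ref{reduce}. The second assertion then follows from \eqref{Rn} and the example of equal balls.

Substitute $r=\nu e^{\eta y}$ and $\phi=r^\nu f$, and let primes now denote derivatives in $y\in\R$. Then \eqref{rad} becomes
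\begin{equation}\label{Q}
Q(\phi):=M\int_\R(\phi'^2+q_0\phi^2)\,dy-\int_\R\big(((g\phi)')^2+q_1g^2\phi^2\big)\,dy\ge0,
\end{equation}
where $q_0=\eta^2(\nu^2-r^2)$ and $q_1=\eta^2((\nu+1)^2-Rr^2)$. Let $\mu=M-1=2/(2\nu+1)$. Since $2\nu^2\eta^3=1$,
\begin{align*}
q_0&=\frac{1-e^{2\eta y}}{2\eta}\longrightarrow-y,\\
q:=\frac{q_1-q_0}{\mu}&=\frac1\eta\Big(1+\frac1{2\nu}\Big)\Big(1+\frac1{2\nu}-(1-c\eta)e^{2\eta y}\Big)\longrightarrow c-2y
\end{align*}
as $n\to\infty$, locally uniformly together with first derivatives. For large $n$ the function $q$ is decreasing.

\smallskip
\emph{Choice of $g$.} The functions $\phi_0=J_\nu(r)$ and $\phi_1=J_{\nu+1}(\sqrt R\,r)$ solve $\phi_i''=q_i\phi_i$. We have $\nu\sqrt R=\nu+1+O(\eta)$. By the transition asymptotics \cite[10.19.8, 10.19.12]{DLMF}, both functions $(\nu/2)^{1/3}\phi_i$ converge to $\Ai(-y)$, locally uniformly together with first derivatives.

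Let $y_0=3/2<\alpha$. For large $n$, both $\phi_i$ are positive on $(-\infty,y_0]$, by the expansion of $j_\nu$. On $(-\infty,-1]$ we have $q_1\ge q_0\ge1/4$. Since $\phi_i\to0$ at $-\infty$, the maximum principle gives $\phi_i(y)\le\phi_i(-1)e^{(y+1)/2}$ there. Also $|q|\le C(1+|y|)$ on $(-\infty,y_0]$.

Let $P_i=\phi_i'(y_0)/\phi_i(y_0)$ and $p=\Ai'(-3/2)/\Ai(-3/2)$. Then $P_0\to-p$. The Wronskian satisfies
\begin{equation}\label{wr}
(\phi_1'\phi_0-\phi_1\phi_0')(y)=\mu\int_{-\infty}^yq\phi_0\phi_1 .
\end{equation}
Dominated convergence and \eqref{airy} therefore give
$$\frac{P_1-P_0}{\mu}\longrightarrow I:=\frac{\int_{-3/2}^\infty(c+2s)\Ai(s)^2\,ds}{\Ai(-3/2)^2}=(c-1)\Big(p^2+\frac32\Big)-\frac23p .$$
From the tables of the Airy function, or from its power series, to five decimals,
\begin{align*}
\Ai(-3/2)&=0.46426,& \Ai'(-3/2)&=0.30919,\\
\Ai(1/5)&=0.30370,& \Ai'(1/5)&=-0.25241 .
\end{align*}
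Hence, with $w=-\Ai'(1/5)/\Ai(1/5)$,
\begin{equation}\label{num}
0.665<p<0.667,\qquad 0.13<I<0.141,\qquad w>0.83 .
\end{equation}

Since $I>0$, the Wronskian \eqref{wr} is positive at $y_0$ for large $n$. Since $q$ is decreasing, it is then positive on all of $(-\infty,y_0]$. So $\phi_1/\phi_0$ is increasing there. Define
$$g=\frac{\phi_0(y_0)}{\phi_1(y_0)}\,\frac{\phi_1}{\phi_0}\quad(y\le y_0),\qquad g=1\quad(y\ge y_0).$$
Then $0<g\le1$. As a function of $r$, $g$ is Lipschitz and vanishes at $r=0$.

\smallskip
\emph{The inner part of $Q$.} On $(-\infty,y_0]$ write $\phi=\phi_0h$. Then $g\phi$ is a constant multiple of $\phi_1h$. Integrating by parts in both integrals of \eqref{Q}, we find that this interval contributes
$$\int_{-\infty}^{y_0}(M-g^2)\phi_0^2h'^2\,dy+(MP_0-P_1)\phi(y_0)^2\ge-\mu\,(p+I+o(1))\,\phi(y_0)^2,$$
where $o(1)$ does not depend on $\phi$.

\smallskip
\emph{The outer part of $Q$.} The interval $[y_0,\infty)$ contributes
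$$\mu\int_{y_0}^\infty\big(\phi'^2+(q_0-q)\phi^2\big)\,dy .$$
For large $n$, $q_0-q$ is a constant plus a positive multiple of $e^{2\eta y}$, so it is convex. Its tangent line at $y_0$ tends to $y-c$, and $y_0-c=1/5>0$. Hence $q_0-q\ge0.99\,(y-c)$ on $[y_0,\infty)$ for large $n$. The function $\Ai(y-c)$ is a positive solution of $v''=(y-c)v$ on this interval, so the same integration by parts gives
$$\int_{y_0}^\infty\big(\phi'^2+(y-c)\phi^2\big)\,dy\ge w\,\phi(y_0)^2 .$$

Adding the two parts, we obtain
$$Q(\phi)\ge\mu\,\big(0.99\,w-p-I-o(1)\big)\,\phi(y_0)^2 .$$
By \eqref{num}, $0.99\,w-p-I>0.01$. Thus \eqref{Q} holds for all large $n$, and Corollary \ref{reduce} completes the proof.
\end{proof}

\end{document}
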